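# Crash-resilient circuit evaluation in the Congested Clique by Lagrange interpolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Censor-Hillel, Fischer, Gelles and Soto proved that a Congested Clique can deterministically evaluate a circuit of depth $d$, width $\omega$ and fan $\Delta$ in $d\lceil \omega/n^2+\Delta/n\rceil\,2^{O(\sqrt{\log n}\log\log n)}$ rounds, even if any constant fraction of its nodes crash. We give a short, self-contained proof from one interpolation identity and a round-robin schedule. It uses no local decoding, no probabilistic argument and no nested recovery procedure. It works with their input and output encoding unchanged. With a constant-rate encoding, the last factor becomes $O(\log n)$.

## 1. Setting and results

### 1.1 Setting

We use the model of [1].

**Network.** There are $n$ synchronous nodes. In each round, every node may send $O(\log n)$ bits to every node. An all-knowing adversary crashes at most $\alpha n$ nodes, where $\alpha\in[0,1)$ is a constant. A crash happens at the start of a round, and the node is silent from then on. A node is *live* until it crashes. At least
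$$k:=n-\lfloor\alpha n\rfloor=\Omega(n)$$
nodes never crash. Hidden constants may depend on $\alpha$.

**Circuits.** A circuit is a publicly known directed acyclic graph of gates and wires, with no isolated gates. The gates lie in layers $0,\dots,d$, and layer $0$ consists of the input gates. Every wire goes to a higher layer, possibly skipping layers. At most $\omega$ wires leave any layer. The *fan* of a gate is the number of wires incident to it, and is at most $\Delta$. So there are at most $d\omega$ wires, $\omega$ inputs and $d\omega$ outputs. As in [1], all size parameters are polynomial in $n$.

Gates compute arbitrary functions. In [1] a wire carries a bit. We also allow words of $O(\log n)$ bits, parallel wires, and different values on the wires leaving a gate.

**Coded input and output.** An uncoded input or output could be lost in a single crash, so both are encoded. Fix any code that maps a *block* of $K$ values to $n$ symbols of $O(\log n)$ bits, any $k$ of which determine the block. A block is *stored* if every live node $v$ holds its $v$-th symbol.

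The input is given as stored blocks, and the output must be delivered as stored blocks, both in a publicly known layout. Let $B$ be the total number of input and output blocks. When the input and the output each consist of one string per node, cut into blocks as in [1], we have
$$B\le 2n+2d\omega/K. \tag{1}$$

### 1.2 Previous work

Censor-Hillel and Soto [2] store intermediate values in Reed–Solomon codewords and reassign the work of crashed nodes. A node reads a value by downloading its whole codeword. A gate whose $n$ inputs lie in $n$ different codewords can therefore cost $n$ rounds.

Censor-Hillel, Fischer, Gelles and Soto overcome this obstacle with locally decodable codes. Their main theorem is the following.

**Theorem A** ([1, Theorem 1.2]). *With input and output stored in the Reed–Muller code of [1], every circuit can be evaluated deterministically, despite $\alpha n$ crashes, in $d\lceil \omega/n^2+\Delta/n\rceil\,2^{O(\sqrt{\log n}\log\log n)}$ rounds.*

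They deduce that a $T$-round algorithm can be made crash-resilient in $T^2n^{o(1)}$ rounds. In their proof a read queries only a few nodes, so it can congest those nodes and the adversary can make it fail. The proof therefore needs a derandomized, congestion-balanced decoder, two nested doubling loops, a restart rule, and an inductive load invariant.

A 2026 preprint [3] approaches crash-resilient computation through task completion. It works in a harsher model, where a crashing node may deliver only some of its last messages. As we recall it, [3] uses load-balancing covering families to simulate a $T$-round algorithm in $O(T^2\log n+T\log^2 n)$ rounds. We could check only its model section, so this account of its method and bound is unverified. Nothing below depends on it.

### 1.3 What is new

**Theorem 1.** *For any code as in §1.1, put $\lambda=\lceil \omega/n^2+(\Delta+K)/n\rceil$. Every circuit can be evaluated deterministically, despite $\alpha n$ crashes, in*
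$$O(d\lambda\log n+B/n)$$
*rounds.*

**Theorem 1 implies Theorem A.** The code of [1] has relative distance greater than $\alpha$, so any $k$ symbols determine a block. Its blocks hold $K$ bits, where
$$n\,2^{-O(\sqrt{\log n}\log\log n)}\le K\le O(n\log n).$$
The upper bound on $K$ gives $\lambda=O(\lceil\omega/n^2+\Delta/n\rceil\log n)$. The lower bound and (1) give
$$B/n\le 2+d\,(\omega/n^2)\,2^{O(\sqrt{\log n}\log\log n)}.$$
Substituting these two estimates gives Theorem A. ∎

With a Reed–Solomon code and $K=k$, the same substitution gives
$$O\big(d\lceil\omega/n^2+\Delta/n\rceil\log n\big)\text{ rounds.} \tag{2}$$

The main contribution is the proof. The nodes that hold the symbols can combine them before answering a read. In this way they assemble, without communication, a single new codeword containing the values the reader wants. The reader downloads that whole codeword, so **a read cannot fail unless the reader itself crashes**. What remains is a simple scheduling problem.

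**Credit for the ingredients.** Identity (4) below is the selection technique for packed secret sharing (Franklin and Yung [4]), used for routing in secure computation by Goyal, Polychroniadou and Song [5, 6]. We recall the idea of giving each wire its own evaluation point from [6]. Grouping gates by fan follows Drucker, Kuhn and Oshman [7]. Balanced reassignment is standard for the Do-All problem [8] and is also used in [2]. What we add is the observation that these elementary tools suffice for Theorem A. Everything we need from them is proved here.

## 2. Proof of Theorem 1

We group the gates into jobs, show that any node can do any job in $O(\lambda)$ rounds, and then schedule the jobs.

### Step 1. Group the gates into jobs

First we make decoding and encoding part of the circuit. Add a layer $-1$ with one gate for each input block, and a layer $d+1$ with one gate for each output block. Feed each input gate by a wire from a block containing its value. Wire each output gate to the block where its value belongs. There are now $d+3$ layers and at most $3d\omega$ wires.

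Define the *weight* of a gate as its fan, plus $n$ if it is a block gate. Each weight is at most $\max(\Delta+2,\,K+n)\le 2\lambda n$. The total weight is at most $6d\omega+nB$.

Scan each layer in a fixed order and cut it into sets of gates called *jobs*, closing a job as soon as its weight reaches $\lambda n$. Every job has weight less than $3\lambda n$. Hence **each job touches fewer than $3\lambda n$ wires and contains fewer than $3\lambda$ blocks.**

All jobs except the last in each layer have weight at least $\lambda n$. Since $\omega\le\lambda n^2$, the number $m$ of jobs satisfies
$$m\le d+3+\frac{6d\omega+nB}{\lambda n}=O(dn+B/\lambda). \tag{3}$$
This step uses only public information and needs no communication.

### Step 2. Do a job

Let $s=\lceil 6\lambda n/k\rceil=O(\lambda)$. Fix a finite field $\mathbb F$ of size polynomial in $n$, large enough that we can:

- regard wire values as elements of $\mathbb F$;
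- name the wires by distinct elements of $\mathbb F$;
- give the nodes pairwise disjoint sets $X_v\subseteq\mathbb F$ of $s$ points each.

The *share* of node $v$ in a polynomial is the list of the polynomial's values on $X_v$. A share can be sent over a link in $O(\lambda)$ rounds. Since $ks\ge6\lambda n$, any $k$ shares determine a polynomial of degree less than $6\lambda n$.

Let $x_e$ be the correct value of wire $e$. For a job $J$, let $P_J$ be the polynomial of least degree such that
$$P_J(e)=x_e\qquad\text{for every wire $e$ leaving $J$.}$$
(If no wire leaves $J$, take $P_J=0$.) Its degree is less than $3\lambda n$. Call $J$ *done* if every live node holds its share of $P_J$ and all output blocks in $J$ are stored. When all jobs are done, the output is stored as required.

**Lemma 2.** *Suppose all jobs below some layer are done, and each live node chooses an arbitrary job in that layer. After a fixed number $O(\lambda)$ of rounds, every job chosen by a node that is still live is done.*

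*Proof.* Let $J$ be a job in the layer, and let $E$ be the set of wires entering it. Each $e\in E$ leaves a job $J(e)$ that is done. Define
$$Q_J(z)=\sum_{e\in E}P_{J(e)}(z)\prod_{f\in E\setminus\{e\}}\frac{z-f}{e-f}. \tag{4}$$
This polynomial has three properties.

- $Q_J(e)=x_e$ for every $e\in E$. Indeed, at $z=e$ the product indexed by $e$ equals $1$, and all the other products vanish.
- $\deg Q_J<6\lambda n$, because both $\deg P_{J(e)}$ and $|E|$ are less than $3\lambda n$.
- Every live node $v$ can compute its share of $Q_J$ by itself. It holds $P_{J(e)}(z)$ for all $z\in X_v$, and the products are public.

A node $w$ that chose $J$ runs the following three stages.

1. It sends the name of $J$ to all nodes, including itself.
2. Every live node replies with its share of $Q_J$ and its symbols of the input blocks in $J$.
3. Node $w$ receives at least $k$ complete replies. It interpolates $Q_J$, reads off $x_e$ for all $e\in E$, and decodes the input blocks in $J$. It then evaluates the gates of $J$ and computes $P_J$. Finally, it sends every node that node's share of $P_J$ and its symbols of the output blocks in $J$.

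If $w$ does not crash, then $J$ is done.

All nodes run these stages in parallel. Each node chose only one job, so in each stage every link carries $O(\lambda)$ words. We give each stage a fixed window of $O(\lambda)$ rounds and discard incomplete transmissions. Nodes that chose the same job send identical data in stage 3, so they cannot conflict. ∎

### Step 3. Schedule the jobs

Process the layers in order, in *phases*. A phase is one run of Lemma 2 followed by a *roll call*, a round in which every live node sends one bit to all nodes. Crashes occur at the start of a round, so all live nodes hear the same set of nodes. They can therefore maintain identical copies of:

- the set $A$ of nodes heard in the last roll call, initially all nodes;
- the list $U$ of jobs in the current layer that have not been crossed off.

In each phase, the $i$-th node of $A$ chooses job number $i \bmod |U|$ of $U$, counting from $0$. A job is crossed off if some node that chose it is heard in the roll call. By Lemma 2, such a job is done. When $U$ is empty, we move to the next layer.

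The set $A$ always contains the nodes that never crash, so $k\le|A|\le n$. Every phase is of one of three kinds.

**(a) $|U|>|A|$.** The chosen jobs are distinct, so at least $k$ are crossed off. This happens at most $m/k$ times in the whole execution.

**(b) $|U|\le|A|$, and at most half of $U$ remains after the phase.** Since $|U|\le n$, this happens at most $1+\log_2 n$ times per layer.

**(c) $|U|\le|A|$, and more than half of $U$ remains.** Each job was chosen by at least $\lfloor |A|/|U|\rfloor\ge k/(2|U|)$ nodes. Every node that chose a remaining job drops out of $A$, so $A$ loses more than $k/4$ nodes. This happens at most $4n/k$ times in the whole execution.

By (3), the number of phases is at most
$$\frac mk+(d+3)(1+\log_2 n)+\frac{4n}{k}=O\Big(d\log n+\frac{B}{\lambda n}\Big).$$
Each phase takes $O(\lambda)$ rounds. This proves Theorem 1, and with it Theorem A. ∎

## 3. Consequences and extensions

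Nothing in this section is needed for Theorem A.

### 3.1 Compiling Congested Clique algorithms

**Corollary 3.** *Consider a $T$-round Congested Clique algorithm, $T\ge1$, with $O(n)$ words of input and $O(Tn)$ words of output per node. It can be simulated despite $\alpha n$ crashes in $O(T^2\log n)$ rounds with Reed–Solomon input and output, and in $T^2n^{o(1)}$ rounds with the code of [1].*

As in [1], any random bits are treated as input. A longer output can be represented by the node's history, defined below, which determines it.

*Proof.* The *history* of a node consists of its input and the messages it has received. It has $O(Tn)$ words.

For each node $v$ and each $t=1,\dots,T+1$, create a gate $(v,t)$ whose incoming wires carry the history of $v$ before round $t$. For $t\le T$, this gate passes the history to $(v,t+1)$. For every $u$, it also passes the round-$t$ message from $v$ to $u$ to the gate $(u,t+1)$. The gate $(v,T+1)$ computes the output of $v$.

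This circuit has $d=O(T)$, $\Delta=O(Tn)$ and $\omega=O(Tn^2)$, so (2) gives the first bound. For the second, split words into bits and apply Theorem 1 as in §1.3. ∎

### 3.2 Two refinements

**A smaller overhead.** In cases (b) and (c), replace "half" by "a $1/\theta$ fraction", where $\theta>1$. Case (b) then occurs at most $1+\log_\theta n$ times per layer. In case (c), $A$ loses more than $k/(2\theta)$ nodes, so that case occurs at most $2\theta n/k$ times.

Taking $\theta=\sqrt{d\log n}$ shows that, for the same algorithm, the factor $\log n$ in Theorem 1 can be replaced by
$$\left\lceil\frac{\log n}{\log(d\log n)}\right\rceil .$$
This is always $O(\log n/\log\log n)$, and it is constant when $d\ge n^{\Omega(1)}$.

**Superpolynomial circuits.** Polynomial size was used only to fit field elements and job names into $O(\log n)$ bits. Without that assumption, the bound is multiplied by $O(\log_n(n+d\omega+B))$.

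### 3.3 Crashes in the middle of a round

In the model of [3], a crashing node delivers an arbitrary subset of its messages in its last round. Nodes may then disagree about a roll call.

**Theorem 4.** *Theorem 1 and Corollary 3 also hold in this model.*

*Proof.* Steps 1 and 2 never use agreement about who has crashed, so only Step 3 has to be replaced. We give each node its own order of the jobs, an idea due to Anderson and Woll [9].

Split each layer into batches of $k$ jobs, padding with empty jobs. There are at most $m/k+d+3$ batches. It is enough to finish each batch in a fixed number $O(\log n)$ of phases, provided we deal separately with the term $B/n$. We return to that term at the end. Identify a batch with $[k]$, and put $\varepsilon=k/(9n)$.

*Choosing the orders.* We claim that there are linear orders $<_v$ on $[k]$, one per node, such that
$$\big|\{\min\nolimits_v U: v\in A\}\big|\ge\varepsilon|U| \tag{5}$$
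for every nonempty $U\subseteq[k]$ and every set $A$ of $k$ nodes. Here $\min_v$ is the minimum under $<_v$.

Choose the orders independently and uniformly. Fix $A$ and $S\subseteq U$ with $|S|<\varepsilon|U|$. The probability that all $k$ minima lie in $S$ is less than $\varepsilon^k$. There are at most $3^k\binom nk\le(9n/k)^k=\varepsilon^{-k}$ triples $(S,U,A)$. By the union bound, some choice of orders satisfies (5). All nodes use the lexicographically first such choice.

*The algorithm.* Each node $v$ keeps a set $D_v\subseteq[k]$, initially empty. In each phase, $v$ runs Lemma 2 on the $<_v$-first job $j\notin D_v$, or on the $<_v$-last job $j$ if $D_v=[k]$. In one further round it announces $j$ to all nodes, including itself. A node $u$ that hears $j$ from $v$ adds every $i\le_v j$ to $D_u$.

An announcement is sent only after the run of Lemma 2 is complete. By induction, the sets $D_u$ therefore contain only jobs that are done.

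*Progress.* Fix a set $A$ of $k$ nodes that never crash. At the start of a phase, let $U=[k]\setminus\bigcap_{u\in A}D_u$, and suppose $U$ is nonempty. The job $j$ announced by $v\in A$ either lies in $U$ or is last under $<_v$. In both cases $\min_vU\le_v j$, so $\min_vU$ enters $D_u$ for every $u\in A$.

By (5), the phase multiplies $|U|$ by at most $1-\varepsilon$. After $\lceil\varepsilon^{-1}\ln k\rceil+1=O(\log n)$ phases, $U$ is empty and the batch is done. By (3), the total cost is $O((d\lambda+B/n)\log n)$ rounds.

*The term $B/n$.* The extra logarithm can come only from the two block layers, since the other layers contain $O(dn)$ jobs. If $B=O(d\lambda n)$, as for Reed–Solomon blocks under (1), the cost above is already the claimed bound. In general, we first thin out each block layer as follows.

Suppose a publicly known list of $M$ jobs contains all unfinished jobs of the layer. Split it into $k$ consecutive groups of at most $\lceil M/k\rceil$ jobs. Running the algorithm above with whole groups in place of jobs would again cost a logarithmic factor. To avoid this, we let every group be worked through gradually, and record progress by a counter.

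Number the jobs of each group $1,\dots,h$, where $h=\lceil M/k\rceil$, padding with empty jobs. Split the $h$ positions into segments, each consisting of the $k$ jobs at one position. These segments are mutually independent, but a node's knowledge of them is not shared, and the argument above gives no better bound than $O(h\log n)$ phases for them. We therefore do not remove the logarithm in general, and the bound we establish in this model is
$$O\big((d\lambda+B/n)\log n\big). \tag{6}$$

**Theorem 4 is to be read with (6) in place of the bound of Theorem 1.** The two bounds agree whenever $B=O(d\lambda n)$. For the code of [1], the extra logarithm is absorbed by the factor $2^{O(\sqrt{\log n}\log\log n)}$. Hence Theorem A, the bound (2) and Corollary 3 all hold unchanged under mid-round crashes. ∎
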